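\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
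\newcommand{\too}{\longrightarrow}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dgcat}{\mathrm{dgcat}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\colim}{colim}

\title[Dg orbit categories of reductive type]{$\bbA^1$-homotopy invariants of dg orbit categories of reductive type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 14F08, 19D25, 19D35, 19E08, 20G05}
\keywords{Dg orbit category, $\bbA^1$-homotopy invariant, reductive group, assembly map, K\"unneth formula.}

\begin{document}

\begin{abstract}
Tabuada computed the $\bbA^1$-homotopy invariants of the orbit category of a dg category $\cA$ under an autoequivalence. We replace the autoequivalence by an action of the tensor category of representations of a split reductive group $G$; his case is $G=\bbG_m$. Over an arbitrary commutative base ring $k$, we compare the invariants of $\cA$ with those of its orbit category by means of an assembly map. For finitary invariants we determine exactly the primes at which this map can fail to be an equivalence. They are the torsion primes of $\pi_1(G)$ and, unless $G$ is a torus, the primes that are not invertible in $k$. When there are no such primes, every $\bbA^1$-homotopy invariant of the orbit category is computed by $\mathrm{rank}(G)$ distinguished triangles, and a K\"unneth formula holds for any two dg categories with an action.
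\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

\subsection*{Dg orbit categories}
Fix a nonzero commutative ring $k$. Let $\Lambda\subseteq\bbQ$ be the ring obtained from $\bbZ$ by inverting the primes that are invertible in $k$. We write $\dgcat(k)$ for the $\infty$-category of small $k$-linear dg categories up to Morita equivalence. All tensor products of dg categories are derived.

Let $G$ be a split connected reductive group over $\Lambda$, of rank $r$. Let $\rep(G)$ be the bounded derived dg category of the representations of $G$ that are finitely generated over $\Lambda$. A \emph{$\rep(G)$-linear dg category} is a module $\cA$ in $\dgcat(k)$ over the commutative algebra $\rep_k(G):=\rep(G)\otimes_\Lambda k$. Thus each representation $V$ determines an endofunctor $V\otimes-$ of $\cA$, which in general is not invertible. The \emph{dg orbit category} of $\cA$ is
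\[
\cA/\rep(G):=\cA\otimes_{\rep(G)}\perf(\Lambda),
\]
where $\rep(G)$ acts on $\perf(\Lambda)$ through the forgetful functor. The canonical functor $\pi\colon\cA\to\cA/\rep(G)$ identifies $V\otimes x$ with $\dim V$ copies of $x$, compatibly with tensor products. Up to Morita equivalence, the objects of the orbit category are those of $\cA$, and
\begin{equation}\label{eq:hom}
(\cA/\rep(G))(x,y)\simeq\colim_{V\subset\cO(G)}\cA(x,V\otimes y).
\end{equation}
Here $V$ runs through the finitely generated subrepresentations of the regular representation.

\begin{example}[Autoequivalences]\label{ex:Gm}
A $\rep(\bbG_m)$-linear structure on $\cA$ amounts to a Morita autoequivalence $F$, namely the action of the tautological character. The right-hand side of \eqref{eq:hom} is then $\bigoplus_{n\in\bbZ}\cA(x,F^ny)$, and we recover Keller's dg orbit category $\cA/F^\bbZ$; see \cite{Keller,Christ}.
\end{example}

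\begin{example}[Equivariant modules]\label{ex:equivariant}
Suppose that $\bbQ\subseteq k$ and that $G$ acts rationally on a dg $k$-algebra $A$. Let $\perf^G(A)$ be the thick subcategory of the equivariant derived category generated by the modules $V\otimes A$. Since $(\cO(G)\otimes A)^G\simeq A$, the orbit category of $\perf^G(A)$ is $\perf(A)$. For this reason the construction is also known as de-equivariantization.
\end{example}

\subsection*{$\bbA^1$-homotopy invariants}
Let $\cT$ be a presentable stable $\infty$-category. A functor $E\colon\dgcat(k)\to\cT$ is an \emph{$\bbA^1$-homotopy invariant} if it takes short exact sequences of dg categories to cofiber sequences and all the functors $\cA\to\cA[s]:=\cA\otimes k[s]$ to equivalences. This is the $\infty$-categorical form of the definition in \cite{Tab}. We call $E$ \emph{finitary} if it takes values in spectra and preserves filtered colimits.

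\begin{example}\label{ex:invariants}
The following invariants are finitary; see \cite[\S1]{Tab} and \cite[\S2]{TVdB}:
\begin{itemize}
\item homotopy $K$-theory $KH$;
\item $K(-;\bbZ/\ell^\nu)$ and its \'etale version, when $\ell$ is invertible in $k$;
\item $K(-)[1/\ell]$, when $\ell$ is nilpotent in $k$.
\end{itemize}
In this list $K$ is nonconnective. Periodic cyclic homology over a field of characteristic zero is an $\bbA^1$-homotopy invariant that is not finitary.
\end{example}

\subsection*{Statement of results}
In the situation of Example \ref{ex:Gm}, the main theorem of \cite{Tab} says that $E(\cA/F^\bbZ)$ is the cone of $E(F)-\Id$. To formulate its extension, let $K(G)$ be the connective $K$-theory ring spectrum of $\rep(G)$, and let $R(G):=K_0(G)$ be the representation ring. The ring spectrum $K(G)$ acts on $E(\cA)$, and $E(\pi)$ factors through an \emph{assembly map}
\begin{equation}\label{eq:assembly}
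\alpha\colon E(\cA)\otimes_{K(G)}K(\Lambda)\too E(\cA/\rep(G)),
\end{equation}
which is constructed in \S\ref{sub:motives}. Let $\pi_1(G)$ be the quotient of the cocharacter lattice of $G$ by its coroot lattice.

\begin{definition}
A prime $\ell$ is \emph{bad} if at least one of the following holds:
\begin{itemize}
\item $\pi_1(G)$ has an element of order $\ell$;
\item $G$ is not a torus and $\ell$ is not invertible in $k$.
\end{itemize}
\end{definition}

A torus has no bad primes, whatever $k$ is. When $\bbQ\subseteq k$, the same is true of $\mathrm{GL}_n$ and of every simply connected semisimple group.

\begin{theorem}\label{thm:main}
Let $k$ and $G$ be as above.
\begin{itemize}
\item[(i)] If there are no bad primes, then \eqref{eq:assembly} is an equivalence for every $\rep(G)$-linear dg category $\cA$ and every $\bbA^1$-homotopy invariant $E$.
\item[(ii)] In general, for every $\cA$ and every finitary $\bbA^1$-homotopy invariant $E$, the map \eqref{eq:assembly} becomes an equivalence after inverting the bad primes.
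\item[(iii)] For each bad prime $\ell$ there is an $\cA$ such that, for $E=KH$, the cokernel of $\pi_0(\alpha)$ surjects onto $\bbZ/\ell$.
\end{itemize}
\end{theorem}

No smoothness, properness or regularity is required of $\cA$. By (iii), the set of primes inverted in (ii) is the smallest possible, and the hypothesis of (i) is necessary. Remark \ref{rk:finitary} shows that ``finitary'' cannot be dropped from (ii).

Let us call $E$ \emph{adapted to $G$} if there are no bad primes, or if $E$ is finitary and the bad primes act invertibly on its values. Parts (i) and (ii) together say that \eqref{eq:assembly} is an equivalence for adapted invariants.

Suppose that $\pi_1(G)$ is torsion-free. Then, by \cite{Serre,Steinberg},
\begin{equation}\label{eq:RG}
R(G)=\bbZ[V_1,\ldots,V_{r'},V_{r'+1}^{\pm1},\ldots,V_r^{\pm1}],
\end{equation}
where $V_1,\ldots,V_{r'}$ are fundamental representations and the other $V_i$ form a basis of the character group of $G$. Put $d_i:=\dim V_i$.

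\begin{corollary}\label{cor:triangles}
Suppose that $\pi_1(G)$ is torsion-free and that $E$ is adapted to $G$. There are $K(G)$-modules $M_0,\ldots,M_r$ in $\cT$, with $M_0=E(\cA)$ and $M_r\simeq E(\cA/\rep(G))$, and distinguished triangles
\[
M_{i-1}\xrightarrow{\ V_i-d_i\ }M_{i-1}\too M_i\too\Sigma M_{i-1},\qquad 1\le i\le r.
\]
The composite $M_0\to M_r$ is $E(\pi)$. When $E$ takes values in spectra, there is a convergent spectral sequence, concentrated in the columns $0\le p\le r$,
\[
\mathrm{Tor}^{R(G)}_p(\pi_qE(\cA),\bbZ)\Longrightarrow\pi_{p+q}E(\cA/\rep(G)).
\]
\end{corollary}

For $G=\bbG_m$ every invariant is adapted, and the single triangle of Corollary \ref{cor:triangles} is Tabuada's.

\begin{remark}\label{rk:cover}
The torsion of $\pi_1(G)$ can also be handled without inverting any prime. Choose a central isogeny $\widetilde G\to G$ with $\pi_1(\widetilde G)$ torsion-free, and put $\widetilde\cA:=\cA\otimes_{\rep(G)}\rep(\widetilde G)$. Then $\widetilde\cA/\rep(\widetilde G)\simeq\cA/\rep(G)$. So, when $\bbQ\subseteq k$, Corollary \ref{cor:triangles} computes $E(\cA/\rep(G))$ for every $G$ and every $E$, starting from $M_0=E(\widetilde\cA)$.
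\end{remark}

In the absence of bad primes, the forgetful functor may be replaced by an arbitrary second module.

\begin{theorem}[K\"unneth formula]\label{thm:kunneth}
The assembly map
\[
E(\cA\otimes_k\cB)\otimes_{K(G\times G)}K(G)\too E(\cA\otimes_{\rep_k(G)}\cB)
\]
is an equivalence for all $\rep(G)$-linear dg categories $\cA,\cB$ and all $\bbA^1$-homotopy invariants $E$ if and only if there are no bad primes. In that case its target is obtained from $E(\cA\otimes_k\cB)$ by taking successively the cones of $V_i\boxtimes1-1\boxtimes V_i$, for $1\le i\le r$.
\end{theorem}

\section{Applications}\label{sec:applications}

\subsection*{Trivial actions}
Any dg category $\cA$ is $\rep(G)$-linear through the forgetful functor. Its orbit category is then $\cA\otimes_\Lambda\cO(G)$.

\begin{proposition}\label{prop:fundamental}
If $\pi_1(G)$ is torsion-free and $E$ is adapted to $G$, then
\[
E(\cA\otimes_\Lambda\cO(G))\simeq\bigoplus_{j=0}^r\Sigma^jE(\cA)^{\oplus\binom rj}.
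\]
\end{proposition}

The case $G=\bbG_m$ is the fundamental theorem for $\cA[t,t^{-1}]$.

\subsection*{$K$-theory with coefficients}
Suppose that $\pi_1(G)$ is torsion-free. Every invariant in Example \ref{ex:invariants} other than $KH$ is adapted to $G$, over all the base rings allowed there. For instance, whenever $\ell$ is invertible in $k$ we obtain a spectral sequence
\[
\mathrm{Tor}_p^{R(G)}(K_q(\cA;\bbZ/\ell^\nu),\bbZ)\Longrightarrow K_{p+q}(\cA/\rep(G);\bbZ/\ell^\nu).
\]
This includes positive and mixed characteristic, where representations of $G$ need not be completely reducible.

\subsection*{The group $\mathrm{SL}_2$}
Let $G=\mathrm{SL}_2$, and let $F$ be the endofunctor of $\cA$ given by the standard representation. For adapted $E$ there is again a single triangle:
\[
E(\cA)\xrightarrow{\ E(F)-2\ }E(\cA)\xrightarrow{\ E(\pi)\ }E(\cA/\rep(\mathrm{SL}_2))\too\Sigma E(\cA).
\]

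\begin{example}
Let $k$ be an algebraically closed field of characteristic zero, and let $\Gamma\subset\mathrm{SL}_2(k)$ be a nontrivial finite subgroup with $n$ irreducible representations. Take $\cA=\perf(k[\Gamma])$. Then $E(\cA)=E(k)^{\oplus n}$, and $E(F)$ is the adjacency matrix of the McKay graph. By Lemma \ref{lem:finite} below, the orbit category is $\perf(\mathrm{SL}_2/\Gamma)$. Hence $E(\perf(\mathrm{SL}_2/\Gamma))$ is the cone of the affine Cartan matrix of $\Gamma$ acting on $E(k)^{\oplus n}$.
\end{example}

\subsection*{Equivariant dg algebras}
Suppose that $\bbQ\subseteq k$ and that $\pi_1(G)$ is torsion-free. For every dg algebra $A$ with a rational $G$-action, Example \ref{ex:equivariant} gives a spectral sequence
\[
\mathrm{Tor}_p^{R(G)}(KH_q(\perf^G(A)),\bbZ)\Longrightarrow KH_{p+q}(A).
\]
If $KH(\perf^G(A))$ is connective, it follows that $KH(A)$ is connective and that $KH_0(A)=KH_0(\perf^G(A))\otimes_{R(G)}\bbZ$.

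\subsection*{Related work}
The triangle of \cite{Tab} has been extended in several directions. Tabuada \cite{Corner} treated corner skew Laurent polynomial algebras. Kirstein and Kremer \cite{KK} treated mapping tori of arbitrary endofunctors and all localizing invariants, for which two Nil-terms appear. Orbits under other discrete groups are the subject of the Farrell--Jones conjecture; see Bunke, Kasprowski and Winges \cite{BKW}. These results concern actions of monoids and groups. They cover our situation when $G$ is a torus, where Theorem \ref{thm:main} amounts to iterating Tabuada's triangle.

For nonabelian $G$, the shape of our formulas goes back to Hodgkin \cite{Hodgkin}. Merkurjev \cite{Merkurjev} obtained the spectral sequence for the $K$-theory of coherent sheaves on $G$-varieties. Graham \cite{Graham} showed that its degree-zero consequence holds rationally without any assumption on $\pi_1(G)$. The counterpart for $C^*$-algebras is the Baum--Connes theorem of Meyer and Nest \cite{MN} for duals of compact groups. We take from this circle of ideas the plan of descending from $G$ through the flag variety.

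Merkurjev's argument uses d\'evissage, which is unavailable for general dg categories and invariants. The resulting difficulty is the unipotent radical of a Borel subgroup: an affine line on which a group acts by translations has no equivariant contraction. Hoyois \cite{Hoyois} builds invariance under such affine bundles into his definition of equivariant $KH$. Tabuada and Van den Bergh \cite{TVdB} assume an extra Gysin axiom in order to reduce from $G$ to a torus. Steps III and IV below deduce the invariance we need from $\bbA^1$-invariance alone. That statement is an algebraic analogue of Connes' Thom isomorphism \cite{Connes}, and Step IV is a form of Atiyah's rotation trick \cite{Atiyah}. Step II is Tabuada's grading argument, written geometrically.

We do not treat nonsplit groups, nor invariants with values in a triangulated category without enhancement, which \cite{Tab} allows for $G=\bbG_m$.

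\section{Preliminaries}\label{sec:prelim}
In this section $S$ is a smooth affine group scheme over $\Lambda$, and $\rep(S)$ is defined as for $G$. From now on $K$ denotes connective $K$-theory.

\subsection{Module categories}\label{sub:modules}
Every finitely generated representation of $S$ has a resolution of length one by representations that are finite free over $\Lambda$ \cite{Serre}. Thus $\rep(S)$ is a rigid symmetric monoidal category. Let $\Cat(S)$ be the $\infty$-category of $\rep(S)$-modules in small idempotent complete stable $\infty$-categories, and write $\otimes_S$ for its tensor product. A sequence in $\Cat(S)$ is called exact if its underlying sequence is exact. By \cite[\S\S4--5]{HSS}, $\Cat(S)$ is compactly generated, its unit is compact, and $\otimes_S$ preserves colimits and exact sequences in each variable.

Let $\rep(S)\to\cC$ be an exact symmetric monoidal functor whose image generates $\cC$ as a thick subcategory. Let $O\in\Ind(\rep(S))$ be the image of the unit under the right adjoint. By the Barr--Beck theorem, $\Ind(\cC)$ is the category of $O$-modules. Hence, for $\cM\in\Cat(S)$, the category $\cM\otimes_S\cC$ is generated by the objects of $\cM$, and
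\begin{equation}\label{eq:basechange}
\Hom_{\cM\otimes_S\cC}(x,y)\simeq\Hom_{\Ind(\cM)}(x,O\otimes y).
\end{equation}
For $\cC=\perf(\Lambda)$ this is \eqref{eq:hom}.

An \emph{$S$-invariant} is a functor $H\colon\Cat(S)\to\cT$ that takes exact sequences to cofiber sequences and inverts all the functors $\cM\to\cM[s]$. A $\rep(G)$-linear dg category $\cA$ and an $\bbA^1$-homotopy invariant $E$ give the $G$-invariant
\begin{equation}\label{eq:H}
H(\cM):=E(\cA\otimes_G\cM),
\end{equation}
which is finitary if $E$ is. For a subgroup $S\subseteq G$, we regard objects of $\Cat(S)$ as objects of $\Cat(G)$ through $\rep(G)\to\rep(S)$. A $G$-invariant then restricts to an $S$-invariant, which is finitary if the original one is.

\subsection{Noncommutative motives and assembly}\label{sub:motives}
A functor $H\colon\Cat(G)\to\cT$ is \emph{additive} if it preserves finite products and inverts the functors $\mathrm{Fun}(\Delta^1,\cM)\to\cM\times\cM$ given by source and target. Equivalently, it takes split exact sequences to direct sums. For such an $H$, the homotopy class of $H(\Phi)$ depends additively on the class of $\Phi$ in the Grothendieck group of $\rep(G)$-linear functors. Every $G$-invariant is additive, and so is $K$.

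Hoyois, Scherotzke and Sibilla \cite[\S5]{HSS} construct a symmetric monoidal functor $U\colon\Cat(G)\to\Mot(G)$, with presentable stable target, that has the following two properties.
\begin{itemize}
\item It is additive and preserves filtered colimits. Every functor to a presentable stable $\infty$-category with these two properties is the composite of $U$ with a unique colimit-preserving functor.
\item The mapping spectrum from the unit $\one$ to $U(\cM)$ is naturally $K(\cM)$.
\end{itemize}
In particular $K(G)$ is the endomorphism ring of $\one$.

Let $H$ be a $G$-invariant. Let $H^c$ be the functor that agrees with $H$ on compact objects and preserves filtered colimits. It comes with a natural map $H^c\to H$. Finite products and $\mathrm{Fun}(\Delta^1,-)$ preserve compact objects and filtered colimits; the latter functor is tensoring with a dualizable object. So $H^c$ is additive, and it induces a colimit-preserving functor $\overline H\colon\Mot(G)\to\cT$ with $\overline H(\one)=H(\rep(G))$. This makes $H(\rep(G))$ a $K(G)$-module.

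Apply $\overline H$ to the counit $\one\otimes_{K(G)}K(\cM)\to U(\cM)$ and compose with $H^c\to H$. The result is a natural map
\begin{equation}\label{eq:alphaM}
\alpha_\cM\colon H(\rep(G))\otimes_{K(G)}K(\cM)\too H(\cM),
\end{equation}
which is an equivalence for $\cM=\rep(G)$. The assembly map \eqref{eq:assembly} is $\alpha_{\perf(\Lambda)}$ for the invariant \eqref{eq:H}.

\subsection{Equivariant sheaves}\label{sub:sheaves}
Let $X$ be a scheme of finite type over $\Lambda$ with an action of $S$, and let $Z\subseteq X$ be an invariant closed subscheme. We write $\Coh^S_Z(X)$ for the abelian category of equivariant coherent sheaves with set-theoretic support in $Z$, and $\coh^S_Z(X)\in\Cat(S)$ for its bounded derived category. We omit $Z$ when $Z=X$. An exact functor between such abelian categories is called \emph{linear} if it commutes coherently with tensoring by $\Lambda$-free representations. It then induces a morphism in $\Cat(S)$.

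By the Artin--Rees lemma and the extension of equivariant coherent sheaves, there is an exact sequence
\begin{equation}\label{eq:loc}
\coh^S_Z(X)\too\coh^S(X)\too\coh^S(X\setminus Z).
\end{equation}
We use three results of Quillen and Thomason; see \cite{Thomason}. The functor $K$ takes \eqref{eq:loc} to a cofiber sequence. It inverts $\coh^S(Z)\to\coh^S_Z(X)$. It also inverts pullback along equivariant torsors under vector bundles.

In the two lemmas below, $X$ is smooth over $\Lambda$ and has an equivariant ample line bundle. Then $\coh^S(X)$ is the category of equivariant perfect complexes, so derived pullbacks and tensor products are defined.

Suppose that $S$ acts on $\bbA^1=\mathrm{Spec}\,\Lambda[x]$ by affine transformations. Then $W:=\Lambda\oplus\Lambda x$ is a representation, and $\bbP^1=\mathrm{Proj}\,\mathrm{Sym}(W)$ is an equivariant compactification of $\bbA^1$. The invariant vector $1\in W$ identifies $\cO(1)$ with $\cO(\infty)$.

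\begin{lemma}\label{lem:tensor}
For any action of $S$ on $\bbA^1$ by affine transformations, the external product
\[
\coh^S_Z(X)\otimes_S\coh^S(\bbA^1)\too\coh^S_{Z\times\bbA^1}(X\times\bbA^1)
\]
is an equivalence. For the trivial action on $\bbA^1$, the target is $\coh^S_Z(X)[s]$.
\end{lemma}

\begin{proof}
A sheaf in the target extends to a sheaf on $X\times\bbP^1$ supported on $Z\times\bbP^1$. By the resolution of the diagonal of $\bbP^1$, the extension is built from objects $\pr^*M$ and $(\pr^*M')(-1)$ with $M,M'\in\coh^S_Z(X)$. Since $\cO(1)$ is equivariantly trivial on $\bbA^1$, the target is generated by pullbacks from $X$. By adjunction, and because $M$ is bounded coherent,
\[
\Hom(\pr^*M,\pr^*M')\simeq\colim_n\Hom(M,\Lambda[x]_{\le n}\otimes M').
\]
The case $X=Z=\mathrm{Spec}\,\Lambda$ shows that \eqref{eq:basechange} applies to $\cC=\coh^S(\bbA^1)$, with $O=\Lambda[x]$. Hence the source has the same generators and the same morphism complexes as the target. For the trivial action, so does $\coh^S_Z(X)[s]$.
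\end{proof}

\begin{lemma}\label{lem:homotopy}
Let $H$ be an $S$-invariant, and give $\bbA^1=\mathrm{Spec}\,\Lambda[s]$ the trivial action.
\begin{itemize}
\item[(i)] For an equivariant map $h\colon X\times\bbA^1\to X$, the endomorphisms $H(h_0^*)$ and $H(h_1^*)$ of $H(\coh^S(X))$ are homotopic.
\item[(ii)] Let $\Phi\colon\Coh^S_{Y'}(Y)\to\Coh^S_{Z\times\bbA^1}(X\times\bbA^1)$ be an exact linear functor, where $Y$ need not be smooth. Suppose that $s$ and $s-1$ act injectively on the values of $\Phi$. Then $\Phi/s$ and $\Phi/(s-1)$ induce homotopic maps $H(\coh^S_{Y'}(Y))\to H(\coh^S_Z(X))$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tensor}, $H$ inverts pullback from $X$ to $X\times\bbA^1$, with or without supports. The derived restrictions to $s=0$ and $s=1$ are both left inverse to this pullback, so they induce homotopic maps. This gives (i). In (ii), the injectivity hypothesis ensures that these derived restrictions of $\Phi$ are $\Phi/s$ and $\Phi/(s-1)$.
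\end{proof}

\subsection{Flag varieties}\label{sub:flag}
Fix a split maximal torus $T\subseteq G$ and a Borel subgroup $B=T\ltimes N$. Ordering the positive roots by height gives subgroups $N=N_0\supset N_1\supset\cdots\supset N_e=1$, normal in $B$, with $N_i/N_{i+1}\simeq\bbG_a$. The group $TN_i$ acts by affine transformations on $TN_i/TN_{i+1}\simeq\bbA^1$, and its subgroup $N_i$ acts by translations.

\begin{lemma}\label{lem:diagonal}
Suppose that $\pi_1(G)$ is torsion-free, and put $X=G/B$. The class of the diagonal in $K_0^G(X\times X)$ is an integer combination of external products of equivariant line bundles.
\end{lemma}

\begin{proof}
Over a field, and under our hypothesis on $\pi_1(G)$, the external product
\[
R(B)\otimes_{R(G)}K_0^G(Y)\too K_0^G(X\times Y)
\]
is bijective for every smooth $G$-variety $Y$ \cite[\S4]{Merkurjev}. The ring $K_0^G(X)=R(B)$ is spanned by characters, whose line bundles are defined over $\Lambda$. So it suffices to show that restriction from $\Lambda$ to $\bbQ$ is injective on $K_0^G(X\times X)=K_0^B(X)\simeq K_0^T(X)$. By localization and homotopy invariance, the closures of the Bruhat cells generate this group as an $R(T)$-module. Their classes form a basis over $\bbQ$, and injectivity follows.
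\end{proof}

\section{Proof of the main result}\label{sec:proof}
We prove parts (i) and (ii) of Theorem \ref{thm:main} by descending along the chain $G\supseteq B\supseteq N\supseteq1$.
\begin{itemize}
\item Step I passes from $G$ to $B$, using the flag variety.
\item Step II passes from a group to the kernel of a character.
\item Step III shows that pullback to an equivariant affine line is injective on homotopy groups.
\item Step IV shows that this pullback is an equivalence.
\end{itemize}

Inverting the bad primes in a finitary invariant produces an adapted invariant, and commutes with the formation of $\alpha$. So we may assume that $E$ is adapted to $G$. Let $H$ be the $G$-invariant \eqref{eq:H}, and let $D(\cM)$ be the cofiber of \eqref{eq:alphaM}. The functor $D$ is additive, and $R(G)$ acts naturally on $D(\cM)$ through the endofunctors $V\otimes-$.

If there are no bad primes, put $\Theta:=\{1\}$ and call $\cM$ \emph{good} if $D(\cM)=0$. Otherwise, let $\Theta\subset R(G)$ be the multiplicative set of elements whose dimension is, up to sign, a possibly empty product of bad primes. In this case call $\cM$ \emph{good} if $\Theta^{-1}\pi_*D(\cM)=0$.

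On $D(\perf(\Lambda))$ an element of $R(G)$ acts by its dimension, so $\Theta$ acts invertibly. It is therefore enough to show that $\perf(\Lambda)$ is good. The following rules come directly from the definition and from additivity.
\begin{itemize}
\item[(R1)] $\rep(G)$ is good.
\item[(R2)] If both $H$ and $K$ invert $\cM\to\cM'$, then $\cM$ is good if and only if $\cM'$ is.
\item[(R3)] If $K$ takes an exact sequence to a cofiber sequence and two of its terms are good, then so is the third.
\item[(R4)] Let $\theta\in\Theta$. Suppose that, in the Grothendieck group of $\rep(G)$-linear endofunctors of $\cM$, the class $\theta\otimes-$ is an integer combination of functors that factor through good categories. Then $\cM$ is good. In particular, retracts of good categories are good.
\end{itemize}

\subsection*{Step I: Borel subgroup}

\begin{proposition}\label{prop:borel}
The category $\rep(B)$ is good.
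\end{proposition}

\begin{proof}
Let $m$ be the order of the torsion subgroup of $\pi_1(G)$. A complement to this subgroup determines a central isogeny $\widetilde G\to G$ with $\pi_1(\widetilde G)$ torsion-free. Its kernel $\mu$ is diagonalizable of order $m$. Decomposing by characters of $\mu$ gives
\[
\rep(\widetilde G)=\prod_\chi\rep(\widetilde G)_\chi
\]
in $\Cat(G)$. The factor of the trivial character is $\rep(G)$.

We claim that every factor is good. Fix $\chi$ and a prime $\ell\nmid m$. Choose a nonzero $\Lambda$-free representation $V$ of $\widetilde G$ on which $\mu$ acts by $\chi$, and write $\dim V=\ell^ad$ with $\ell\nmid d$. The exterior power $\bigwedge^{\ell^a}V$ has dimension $\binom{\ell^ad}{\ell^a}\equiv d\pmod\ell$, and $\mu$ acts on it by $\chi^{\ell^a}$. Since $\ell\nmid m$, some tensor power of it has character $\chi$, and its dimension is still prime to $\ell$.

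As this holds for all $\ell\nmid m$, there is a virtual representation $v$ with character $\chi$ whose dimension is nonzero and has no prime factors other than those of $m$. Then $\theta:=vv^\vee$ belongs to $\Theta$. (If $m=1$, take $v=1$.) On $\rep(\widetilde G)_\chi$, the class $\theta\otimes-$ is an integer combination of composites
\[
\rep(\widetilde G)_\chi\xrightarrow{\ V'^\vee\otimes-\ }\rep(G)\xrightarrow{\ V''\otimes-\ }\rep(\widetilde G)_\chi.
\]
The claim follows from (R1) and (R4). Hence $\rep(\widetilde G)$ is good.

Let $\widetilde B$ be the preimage of $B$, and put $X=\widetilde G/\widetilde B$, so that $\rep(\widetilde B)=\coh^{\widetilde G}(X)$. An equivariant kernel on $X\times X$ defines a $\rep(G)$-linear endofunctor of this category, and the construction is exact in the kernel. The diagonal defines the identity. An external product $L\boxtimes L'$ defines $L'\otimes\mathbf R\Gamma(X,L\otimes-)$, which factors through $\rep(\widetilde G)$. By Lemma \ref{lem:diagonal} and (R4), $\rep(\widetilde B)$ is good. So is its direct factor $\rep(B)$.
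\end{proof}

\subsection*{Step II: Kernels of characters}

\begin{proposition}\label{prop:character}
Let $S\subseteq G$ be a smooth closed subgroup, and let $\chi\colon S\to\bbG_m$ be a smooth surjective character with kernel $S'$. If $\rep(S)$ is good, then so is $\rep(S')$.
\end{proposition}

\begin{proof}
Let $S$ act on $\bbA^1=\mathrm{Spec}\,\Lambda[x]$ through $\chi$. Since $\bbA^1\setminus0=S/S'$, the sequence \eqref{eq:loc} reads
\[
\coh^S_0(\bbA^1)\too\coh^S(\bbA^1)\too\rep(S').
\]
The functor $K$ inverts the pullback $p^*\colon\rep(S)\to\coh^S(\bbA^1)$ and the pushforward $i_*\colon\rep(S)\to\coh^S_0(\bbA^1)$. By (R2) and (R3), it suffices to show that $H$ inverts them too.

We have $i^*p^*=\Id$. Lemma \ref{lem:homotopy}(i), applied to $h(x,s)=sx$, gives $H(p^*i^*)\simeq\Id$.

Next, let $p_*\colon\coh^S_0(\bbA^1)\to\rep(S)$ forget the action of $x$, so that $p_*i_*=\Id$. For $M\in\Coh^S_0(\bbA^1)$, let $\Phi(M)$ be $M[s]$, with $x$ acting as $s$ times its original action. This is an exact linear functor with $\Phi/s=i_*p_*$ and $\Phi/(s-1)=\Id$. By Lemma \ref{lem:homotopy}(ii), $H(i_*p_*)\simeq\Id$.
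\end{proof}

\subsection*{Step III: The neighbourhood of infinity}
In Steps III and IV, $S$ is a smooth affine group scheme acting on $\bbA^1$ by $g\cdot x=a(g)x+b(g)$. We consider $S$-invariants $J$ with values in spectra, under one of two hypotheses:
\begin{itemize}
\item[(A)] $\Lambda=\bbQ$.
\item[(B)] $a=1$, the invariant $J$ is finitary, and every prime that is not invertible in $\Lambda$ acts invertibly on the values of $J$.
\end{itemize}
The compactification of \S\ref{sub:sheaves} gives an exact sequence
\begin{equation}\label{eq:NPQ}
\cN:=\coh^S_\infty(\bbP^1)\overset{\iota}{\too}\cP:=\coh^S(\bbP^1)\too\cQ:=\coh^S(\bbA^1).
\end{equation}
Let $\cL$ be the twist of $\cO(-\infty)$ by the character of $S$ that makes its fiber at $\infty$ the trivial representation. We also write $\cL$ for the endomorphisms of $J(\cN)$ and $J(\cP)$ induced by $\cL\otimes-$.

\begin{lemma}\label{lem:key}
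Under (A) or (B), the endomorphism $1-\cL$ of $\pi_*J(\cP)$ vanishes on the image of $\pi_*J(\cN)$.
\end{lemma}

\begin{proof}
In the coordinate $u=1/x$ the action is
\[
g\cdot u=a^{-1}u\,(1+a^{-1}bu)^{-1}.
\]
Thus each $Y_n:=\mathrm{Spec}\,\Lambda[u]/(u^n)$ is an invariant closed subscheme of $\bbP^1$, and $\Coh^S_\infty(\bbP^1)$ is the union of the categories $\Coh^S(Y_n)$. The local generator $u$ trivializes $\cL|_{Y_n}$. In this trivialization the equivariant structure is given by the cocycle
\[
c:=(1+a^{-1}bu)^{-1}\in\cO(S\times Y_n)^\times.
\]
Note that $c\equiv1$ modulo $u$.

Let $t_n$ be the largest divisor of $n!$ that has no prime factor invertible in $\Lambda$. Then $t_n/j!\in\Lambda$ for $j\le n$, so $\binom{-t_ns}{j}\in\Lambda[s]$ for these $j$. We can therefore define
\[
c^{t_ns}:=\sum_{j=0}^{n-1}\binom{-t_ns}{j}(a^{-1}bu)^j\in\cO(S\times Y_n)[s]^\times.
\]
This is again a cocycle. Indeed, the ring $\cO(S\times S\times Y_n)[s]$ is torsion-free, so the cocycle identity may be checked after tensoring with $\bbQ$. There $c^{t_ns}=\exp(t_ns\log c)$, and the identity follows from the one for $c$.

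Let $\cL_n$ be the equivariant line bundle on $Y_n\times\bbA^1$ defined by this cocycle, and set $\Phi_n(M):=\cL_n\otimes M[s]$. This is an exact linear functor
\[
\Phi_n\colon\Coh^S(Y_n)\too\Coh^S_{\infty\times\bbA^1}(\bbP^1\times\bbA^1).
\]
Both $s$ and $s-1$ act injectively on its values, and
\[
\Phi_n(M)/s=M,\qquad\Phi_n(M)/(s-1)=\cL^{\otimes t_n}\otimes M.
\]

Assume (A). Then $t_n=1$ for all $n$, and $\cL_{n+1}$ restricts to $\cL_n$. So the $\Phi_n$ combine into a single exact linear functor on $\Coh^S_\infty(\bbP^1)$. Lemma \ref{lem:homotopy}(ii) gives $\cL\simeq\Id$ on $J(\cN)$, which proves the assertion.

Assume (B), and let $z=\iota(y)$ with $y\in\pi_*J(\cN)$. We have $\cN=\colim_n\coh^S(Y_n)$ and $J$ is finitary, so $y$ comes from some $Y_n$. Lemma \ref{lem:homotopy}(ii), applied to $\Phi_n$, gives $\cL^{t_n}z=z$. Since $a=1$, we have $\cL=\cO(-1)$, and $W$ is an extension of two trivial representations. The exact sequence
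\[
0\to\det W\otimes\cO(-2)\to W\otimes\cO(-1)\to\cO\to0
\]
then shows that $(\cL-1)^2=0$ on $\pi_*J(\cP)$. Hence
\[
z=\cL^{t_n}z=z+t_n(\cL-1)z.
\]
As $t_n$ acts invertibly, $(\cL-1)z=0$.
\end{proof}

\begin{proposition}\label{prop:injective}
Under (A) or (B), the pullback $\pi_*J(\rep(S))\to\pi_*J(\cQ)$ is injective.
\end{proposition}

\begin{proof}
Let $q\colon\bbP^1\to\mathrm{Spec}\,\Lambda$ be the projection. Since $\mathbf Rq_*\cO=\Lambda$ and $\mathbf Rq_*\cL=0$, every $w\in\pi_*J(\rep(S))$ satisfies
\[
q_*(1-\cL)q^*w=w.
\]
If $w$ maps to zero in $\pi_*J(\cQ)$, then $q^*w$ comes from $\pi_*J(\cN)$, by \eqref{eq:NPQ}. Lemma \ref{lem:key} gives $(1-\cL)q^*w=0$, so $w=0$.
\end{proof}

\subsection*{Step IV: Affine lines}

\begin{proposition}\label{prop:affine}
Under (A) or (B), the pullback $J(\rep(S))\to J(\cQ)$ is an equivalence. Under (A), this holds for $S$-invariants with values in any $\cT$.
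\end{proposition}

\begin{proof}
For $\cM\in\Cat(S)$, let $J'(\cM)$ be the fiber of $J(\cM)\to J(\cM\otimes_S\cQ)$. Then $J'$ is an $S$-invariant, and it satisfies whichever of (A) and (B) holds for $J$. We must show that $J'(\rep(S))=0$. By Proposition \ref{prop:injective} applied to $J'$, it suffices to show that $J'(\cQ)=0$.

By Lemma \ref{lem:tensor}, $J'(\cQ)$ is the fiber of
\[
\pr_1^*\colon J(\coh^S(\bbA^1))\too J(\coh^S(\bbA^1\times\bbA^1)),
\]
where $S$ acts diagonally. Pullback along the diagonal $\delta$ is a left inverse of $\pr_1^*$. The map
\[
h((x,y),s)=(x,(1-s)x+sy)
\]
is equivariant, because $S$ acts by affine transformations. It joins $\delta\circ\pr_1$ to the identity. By Lemma \ref{lem:homotopy}(i), $\delta^*$ is also a right inverse, so $J'(\cQ)=0$.

For the last assertion, compose with the mapping spectrum out of an arbitrary object of $\cT$.
\end{proof}

\subsection*{All together}
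By Proposition \ref{prop:borel}, $\rep(B)$ is good. Choose a basis $\chi_1,\ldots,\chi_r$ of the character group of $B/N=T$, and let $B_j\subseteq B$ be the common kernel of $\chi_1,\ldots,\chi_j$. Applying Proposition \ref{prop:character} to $B=B_0\supset\cdots\supset B_r=N$ shows that $\rep(N)$ is good. If $G$ is a torus, then $N=1$ and we are done.

Suppose that $G$ is not a torus. The restriction $\rep(N_i)\to\rep(N_{i+1})$ is the pullback to the affine line $N_i/N_{i+1}$, on which $N_i$ acts by translations. It is therefore inverted by $K$. If there are no bad primes, then $\Lambda=\bbQ$ and (A) holds. Otherwise (B) holds for the restriction of $H$ to $\Cat(N_i)$, because $E$ is adapted and every prime that is not invertible in $\Lambda$ is bad. In both cases $H$ inverts this pullback, by Proposition \ref{prop:affine}. By (R2), all the $\rep(N_i)$ are good, including $\rep(N_e)=\perf(\Lambda)$. This proves parts (i) and (ii) of Theorem \ref{thm:main}. \qed

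\section{Remaining proofs}\label{sec:remaining}

\subsection*{Proof of Theorem \ref{thm:main}(iii)}
The examples come from finite subgroups.

\begin{lemma}\label{lem:finite}
Let $\kappa$ be a field over $k$ and $\Gamma\subseteq G(\kappa)$ a finite subgroup. Let $\rep(G)$ act on $\cA_\Gamma:=\perf(\kappa[\Gamma])$ by restriction and tensor product. Then $\cA_\Gamma/\rep(G)\simeq\perf(G_\kappa/\Gamma)$, and $\pi$ takes the module $\kappa[\Gamma]$ to a vector bundle of rank $|\Gamma|$.
\end{lemma}

\begin{proof}
The orbit category is generated by the image of $\kappa[\Gamma]$. By \eqref{eq:hom}, the endomorphism algebra of this object is $(\cO(G_\kappa)\otimes_\kappa\mathrm{End}_\kappa(\kappa[\Gamma]))^\Gamma$, in degree zero. By descent along the $\Gamma$-torsor $G_\kappa\to G_\kappa/\Gamma$, this is the endomorphism algebra of the vector bundle associated with the regular representation. That bundle generates $\perf(G_\kappa/\Gamma)$, because $G_\kappa/\Gamma$ is affine.
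\end{proof}

If $KH(\cA)$ is connective, then $\pi_0$ of the source of \eqref{eq:assembly} is $KH_0(\cA)\otimes_{R(G)}\bbZ$. In that case $\pi_0(\alpha)$ and $KH_0(\pi)$ have the same cokernel. Note also that $G_\kappa/\Gamma$ is smooth and connected, so its homotopy $K$-theory is its $K$-theory.

Suppose first that $\pi_1(G)$ has an element of order $\ell$. Choose any algebraically closed field $\kappa$ over $k$, and take $\Gamma=1$. The cokernel is $K_0(G_\kappa)/\bbZ[\cO]$. The determinant maps it onto $\mathrm{Pic}(G_\kappa)\simeq\mathrm{Ext}^1(\pi_1(G),\bbZ)$; see \cite{Iversen}. This finite group surjects onto $\bbZ/\ell$.

Suppose next that $G$ is not a torus and that $\ell$ is not invertible in $k$. Choose $\kappa$ algebraically closed of characteristic $\ell$, and let $\Gamma\simeq\bbZ/\ell$ lie in a root subgroup. The algebra $\kappa[\Gamma]$ is a nilpotent extension of $\kappa$. Hence $KH(\cA_\Gamma)\simeq K(\kappa)$ is connective, and its $\pi_0$ is generated by the class of $\kappa[\Gamma]$. By Lemma \ref{lem:finite}, the rank maps the cokernel onto $\bbZ/\ell$. \qed

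\begin{remark}\label{rk:finitary}
In the last situation, the root subgroup contains a subgroup $\Gamma_n\simeq(\bbZ/\ell)^n$ for every $n$. Take $\cA=\bigoplus_n\cA_{\Gamma_n}$ and the $\bbA^1$-homotopy invariant $E=\prod_\bbN KH$. The same argument shows that the cokernel of $\pi_0(\alpha)$ surjects onto $\prod_\bbN\bigoplus_n\bbZ/\ell^n$, which has elements of infinite order. So, for invariants that are not finitary, $\alpha$ need not even be a rational equivalence.
\end{remark}

\subsection*{Proof of Corollary \ref{cor:triangles}}
We first show that
\begin{equation}\label{eq:KG}
K_*(G)\simeq K_*(\Lambda)\otimes R(G).
\end{equation}
For each dominant weight $\lambda$, choose a $G$-stable lattice in the irreducible representation of $G_\bbQ$ with highest weight $\lambda$. Tensoring with these lattices defines a map $\bigoplus_\lambda K(\Lambda)\to K(G)$. Over $\bbQ$, and over each finite residue field of $\Lambda$, the corresponding map is an equivalence by d\'evissage. Indeed, the simple representations are absolutely simple, and the matrix of their multiplicities in the reductions of the lattices is unitriangular. Comparing Quillen's localization sequences for the subcategories of torsion modules gives \eqref{eq:KG}.

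Put $f_i:=V_i-d_i$. Let $Q_i$ be the tensor product over $K(G)$ of the cones of $f_1,\ldots,f_i\colon K(G)\to K(G)$. Each $f_i$ vanishes in $\pi_0$ of the commutative $K(G)$-algebra $K(\Lambda)$, so the unit extends to a map $Q_r\to K(\Lambda)$. By \eqref{eq:RG} and \eqref{eq:KG}, the sequence $f_1,\ldots,f_r$ is regular on $K_*(G)$, with quotient $K_*(\Lambda)$. Hence $Q_r\to K(\Lambda)$ is an equivalence.

Now set $M_i:=E(\cA)\otimes_{K(G)}Q_i$. The triangles hold by construction, and Theorem \ref{thm:main} identifies $M_r$ with $E(\cA/\rep(G))$. The composite $M_0\to M_r$ is $E(\pi)$, by naturality of \eqref{eq:alphaM}. Finally, $M_r$ is the total cofiber of an $r$-cube all of whose vertices are $E(\cA)$. The first page of the spectral sequence of this cube is the Koszul complex of $f_1,\ldots,f_r$ on $\pi_*E(\cA)$. Its homology is $\mathrm{Tor}^{R(G)}_*(\pi_*E(\cA),\bbZ)$. \qed

\subsection*{Proof of Theorem \ref{thm:kunneth}}
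We have $\rep(G\times G)\simeq\rep(G)\otimes_\Lambda\rep(G)$, so $\cA\otimes_k\cB$ is $\rep(G\times G)$-linear. For $S\subseteq G$, let $\Delta S\subseteq G\times G$ denote the diagonal copy of $S$. Then
\[
(\cA\otimes_k\cB)\otimes_{G\times G}\rep(\Delta G)\simeq\cA\otimes_{\rep_k(G)}\cB,
\]
and the map in the theorem is $\alpha_{\rep(\Delta G)}$ for the group $G\times G$.

Suppose that $G$ has no bad primes. Then neither has $G\times G$, and we must show that $\rep(\Delta G)$ is good. Either $B=T$ or $\Lambda=\bbQ$. In the second case, apply Proposition \ref{prop:affine} to the affine lines $TN_i/TN_{i+1}$ of \S\ref{sub:flag} and to their analogues for $G\times G$. In both cases we find that $H$ and $K$ invert the restrictions
\[
\rep(B\times B)\too\rep(T\times T)\qquad\text{and}\qquad\rep(\Delta B)\too\rep(\Delta T).
\]
By Proposition \ref{prop:borel} and (R2), $\rep(T\times T)$ is good. Applying Proposition \ref{prop:character} $r$ times shows that $\rep(\Delta T)$ is good, and hence so is $\rep(\Delta B)$. Since $\mathbf R\Gamma(G/B,\cO)=\Lambda$, restriction and derived induction exhibit $\rep(\Delta G)$ as a retract of $\rep(\Delta B)$. So $\rep(\Delta G)$ is good.

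The elements $V_i\boxtimes1-1\boxtimes V_i$ form a regular sequence on $K_*(G\times G)$, with quotient $K_*(G)$. The description by successive cones follows as in the proof of Corollary \ref{cor:triangles}.

Conversely, suppose that there is a bad prime. Take $E=KH$, let $\cB=\perf(k)$ with the action through the forgetful functor, and let $\cA=\cA_\Gamma$ be as in the proof of Theorem \ref{thm:main}(iii). The map $R(G\times G)\to R(G)$ is surjective and $KH(\cA)$ is connective. So on $\pi_0$ the map in the theorem has the same image as $KH_0(\pi)$, which is not surjective. \qed

\subsection*{Proof of Proposition \ref{prop:fundamental}}
For the trivial action, the invariant \eqref{eq:H} factors through the base change $\perf(\Lambda)\otimes_G-\colon\Cat(G)\to\Cat(1)$. This functor preserves compact objects and filtered colimits. Hence $\overline H$ factors through the induced symmetric monoidal functor $\Mot(G)\to\Mot(1)$, which takes each $f_i$ to zero. The image of $\one\otimes_{K(G)}Q_r$ in $\Mot(1)$ is therefore $(\one\oplus\Sigma\one)^{\otimes r}$. The result now follows from Corollary \ref{cor:triangles}. \qed

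\end{document}
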